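\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Calder\'on commutators and wandering elements]{Calder\'on Commutators on Quantum Spaces via Wandering Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Hong recently showed that Calder\'on's first commutator theorem holds on the quantum Euclidean space $\R^d_\theta$ only when $\theta=0$. We give a short proof. For each $\theta\ne0$, one explicit absolutely convergent series defines a self-adjoint Lipschitz symbol whose $d$ Calder\'on commutators are all unbounded on $L_2$. Partial sums of such series give the corresponding failure on irrational quantum tori, and a logarithmic lower bound on every rational one.

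The series is formed from lacunary translates of a single element that is wandering for a Weyl unitary. The same translates serve as test vectors. The argument treats all dimensions and ranks at once, and uses neither the Schr\"odinger representation nor a normal form for $\theta$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
\subsubsection{Calder\'on's commutator and its quantum analogue}
Let $R_1,\dots,R_d$ be the Riesz transforms on $\R^d$. A theorem of Calder\'on \cite{Cal} states that every Lipschitz function $b$ satisfies
\begin{equation}\label{eq:calderon}
 \|[b,\partial_jR_j]\|_{B(L_2(\R^d))}\le C_d\|\nabla b\|_\infty,
 \qquad 1\le j\le d.
\end{equation}
Both sides make sense on quantum Euclidean spaces and quantum tori, where much of classical harmonic analysis has been recovered \cite{CXY,GJP,XXY}, including Schatten class estimates for $[b,R_j]$ \cite{MSX1,MSX2}. Nevertheless, Chen and Hong \cite{CH} discovered that \eqref{eq:calderon} breaks down on every noncommutative Euclidean space and on every irrational quantum torus. On rational quantum tori they proved it with a constant logarithmic in the denominator.

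\subsubsection{Commutators with the absolute value}
The source of the failure is a phenomenon found by McIntosh \cite{McI}: for self-adjoint operators $D$ and $A$, a bound on $[D,A]$ gives no bound on $[|D|,A]$. See Kato \cite{Kato}, Davies \cite{Dav} and Mathias \cite{Mat} for related and quantitative results. Chen and Hong transplant finite matrices of this kind into $\R^d_\theta$. They pass to the Schr\"odinger model of the Moyal plane, place a sequence of rescaled matrices on separated blocks of wave packets, and compute the compression of the multiplier to each block with the Fourier--Wigner transform. A symplectic normal form and a tensor product construction then give the general case.

\subsection{Main results}
Our aim is a direct proof of their theorem. Let $d\ge2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The von Neumann algebra $\R^d_\theta$ is generated by a strongly continuous family of unitaries $\lambda(\xi)$, $\xi\in\R^d$, with
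\begin{equation}\label{eq:weyl}
 \lambda(\xi)\lambda(\eta)=e^{\ii\xi^{\mathsf T}\theta\eta/2}\lambda(\xi+\eta).
\end{equation}
It carries the trace $\tau(\int f(\xi)\lambda(\xi)\dd\xi)=f(0)$, $f\in\mathcal S(\R^d)$, and the derivations $\partial_k\lambda(\xi)=\ii\xi_k\lambda(\xi)$. The Banach space $W^{1,\infty}(\R^d_\theta)$ consists of the elements of $\R^d_\theta$ whose first distributional derivatives also lie in $\R^d_\theta$, with norm $\|b\|_\infty+\sum_k\|\partial_kb\|_\infty$. Such elements act on $L_2(\R^d_\theta)$ by left multiplication. The operator $T_j=-\partial_jR_j$ is the Fourier multiplier with symbol
\[
 m_j(\xi)=\xi_j^2/|\xi|,\qquad m_j(0)=0.
\]
The main theorem of \cite{CH} is the following.

\begin{theorem}\label{thm:euclid}
For each $1\le j\le d$, the commutator $[b,\partial_jR_j]$ is bounded on $L_2(\R^d_\theta)$ for all $b\in W^{1,\infty}(\R^d_\theta)$ if and only if $\theta=0$. When $\theta\ne0$, there is a single self-adjoint $b\in W^{1,\infty}(\R^d_\theta)$ such that none of the commutators $[b,\partial_jR_j]$, $1\le j\le d$, has a bounded extension.
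\end{theorem}

The other negative results of \cite{CH} follow from the same computation. The quantum torus $\T^d_\theta$ is generated by unitaries with $U_kU_l=e^{2\pi\ii\theta_{kl}}U_lU_k$. For $n\in\Z^d$ put $U^n=U_1^{n_1}\cdots U_d^{n_d}$. Then $\tau(U^n)=\delta_{n,0}$, $\partial_kU^n=\ii n_kU^n$ and $T_jU^n=m_j(n)U^n$, and $W^{1,\infty}(\T^d_\theta)$ is defined as above.

\begin{theorem}\label{thm:irrational}
If some entry of $\theta$ is irrational, there is a self-adjoint $b\in W^{1,\infty}(\T^d_\theta)$ such that none of the commutators $[b,\partial_jR_j]$, $1\le j\le d$, has a bounded extension to $L_2(\T^d_\theta)$.
\end{theorem}

\begin{theorem}\label{thm:rational}
Let $\theta$ be rational, and let $q\ge2$ be the least common denominator of its entries. There is a smooth, non-scalar, self-adjoint $b\in\T^d_\theta$ with
\[
 \|[b,\partial_jR_j]\|_{B(L_2(\T^d_\theta))}
 \ge c_d\log(1+q)\sum_{k=1}^d\|\partial_kb\|_\infty,\qquad 1\le j\le d.
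\]
For $\theta=\frac1q\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus0_{d-2}$ and $j=1$, one can replace $c_d>0$ by an absolute constant.
\end{theorem}

The last assertion is the optimality statement of \cite[Theorem 1.3]{CH}, and the first extends it to all rational $\theta$. The matching upper bound proved there is a separate result, which we neither use nor reprove.

\begin{theorem}\label{thm:operator}
For some self-adjoint $b\in W^{1,\infty}(\R;B(\ell_2))$, the commutator $[b,|\frac{\mathrm d}{\mathrm dx}|]$ has no bounded extension to $L_2(\R;\ell_2)$.
\end{theorem}

The symbol in Theorem~\ref{thm:euclid} is
\begin{equation}\label{eq:formula}
 b=\sum_{\substack{r,s\ge1\\r\ne s}}
 \frac{\lambda(n_ru)\,zz^*\,\lambda(-n_su)}{(r-s)(n_r-n_s)},
 \qquad n_r=(-2)^r.
\end{equation}
Here $u\in\R^d$ is a generic vector and $z\ne0$ is \emph{wandering} for $\lambda(u)$, that is, $z^*\lambda(nu)z=0$ for all integers $n\ne0$. A commutative algebra has no such element, and this is the only point where $\theta\ne0$ is needed. Differentiation multiplies the $(r,s)$ coefficient by $n_r-n_s$ and produces the Hilbert matrix, which is bounded. Commutation with $T_j$ multiplies it by $|n_r|-|n_s|$ and destroys the cancellation of that matrix.

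The coefficients in \eqref{eq:formula} are a variant of those in \cite[Section 2]{CH} and go back to McIntosh's example. We also owe to \cite{CH} the idea of realizing them on disjoint translates of a bump function, and the choice of a direction with no vanishing coordinate. The simplification has two sources. First, the wandering relation is all that the computation requires, and it can be obtained inside $\R^d_\theta$ from one Weyl relation. This removes the Schr\"odinger model, the Fourier--Wigner transform and the reduction to dimension two. Second, the coefficients are absolutely summable, so the triangle inequality controls every error term. This removes the sequence of rescaled blocks and the exact compressions.

\subsection{Organization and Notation}
Section~\ref{sec:matrix} contains three estimates for the coefficients, and Section~\ref{sec:euclid} proves Theorem~\ref{thm:euclid}. Sections~\ref{sec:torus}, \ref{sec:rational} and \ref{sec:operator} deduce the remaining theorems.

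We write $\|\cdot\|_p$ for the noncommutative $L_p$ norm, $\langle x,y\rangle=\tau(y^*x)$ for the inner product of $L_2$, and $e_1,e_2,\dots$ for standard basis vectors. For $N\ge1$, let $E_N$ and $O_N$ be the sets of even and of odd integers in $[1,2N]$.

\section{A lacunary obstruction}\label{sec:matrix}

Let $I$ be a finite or infinite initial segment of $\{1,2,\dots\}$. Call a sequence of integers $(n_r)_{r\in I}$ \emph{admissible} if $n_1<0$ and $n_{r+1}/n_r\le-2$ whenever $r+1\in I$. The basic example is $n_r=(-2)^r$. To such a sequence we attach the real symmetric matrix
\begin{equation}\label{eq:a}
 a_{rs}=\frac1{(r-s)(n_r-n_s)}\quad(r\ne s),\qquad a_{rr}=0.
\end{equation}

\begin{lemma}\label{lem:matrix}
For every admissible sequence the following hold.
\begin{enumerate}
\item[(a)] $A:=\sum_{r,s}|a_{rs}|\le8/|n_1|$.
\item[(b)] For $M\in I$, the matrix $H_M=\bigl((n_r-n_s)a_{rs}\bigr)_{r,s\le M}$ has norm at most $\pi$.
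\item[(c)] For $2N\in I$,
\[
 \sum_{r\in E_N}\sum_{s\in O_N}(|n_r|-|n_s|)a_{rs}\ge\tfrac16N\log(N+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s<r$ we have $|n_r-n_s|\ge|n_r|/2\ge2^{r-2}|n_1|$. Hence
\[
 A\le\frac2{|n_1|}\sum_{r\ge2}(r-1)2^{2-r}=\frac8{|n_1|}.
\]

(b) This is Hilbert's inequality. Indeed, $H_M$ is a compression of convolution by $(1/k)_{k\ne0}$ on $\ell_2(\Z)$, and $\sum_{k\ne0}e^{\ii kt}/k=\ii(\pi-t)$ for $0<t<2\pi$.

(c) If $r$ is even and $s$ is odd, then $n_r>0>n_s$, so
\[
 (|n_r|-|n_s|)a_{rs}=\frac{|n_r|-|n_s|}{|n_r|+|n_s|}\cdot\frac1{r-s}\ge\frac1{3|r-s|}.
\]
Given $r\in E_N$, the $k$th nearest point of $O_N$ is at distance less than $2k$. The inner sum is therefore at least $\sum_{k=1}^N1/(6k)\ge\frac16\log(N+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:euclid}}\label{sec:euclid}

After recalling the basic calculus on $\R^d_\theta$, we construct a wandering element and estimate the series \eqref{eq:formula}.

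\subsection{The differential structure}\label{sec:structure}
For the standard facts in this paragraph see \cite{GJP,MSX2}. The map $f\mapsto x=\int f(\xi)\lambda(\xi)\dd\xi$ extends to a unitary from $L_2(\R^d)$ onto $L_2(\R^d_\theta)$, and we write $\widehat x=f$. The elements with $\widehat x\in\mathcal S(\R^d)$ form the Schwartz class. The space $W^{1,2}$ consists of those $x\in L_2(\R^d_\theta)$ for which $\|\nabla x\|_2:=\||\xi|\widehat x\|_2$ is finite. By the Leibniz rule, $W^{1,\infty}$ is a $*$-algebra and $W^{1,\infty}W^{1,2}\subset W^{1,2}$.

Thus $[b,\partial_jR_j]=[T_j,b]$ is defined on $W^{1,2}$ for $b\in W^{1,\infty}$. We denote its $L_2$ operator norm by $\|[T_j,b]\|\in[0,\infty]$. If $b=b^*$, then
\begin{equation}\label{eq:form}
 \langle[T_j,b]f,g\rangle=\langle bf,T_jg\rangle-\langle T_jf,bg\rangle,
 \qquad f,g\in W^{1,2}.
\end{equation}

Fix $u\in\R^d$ and put $V=\lambda(u)$. For $n\in\Z$ and $x\in W^{1,2}$,
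\begin{equation}\label{eq:shift}
 \partial_kV^n=\ii nu_kV^n,\qquad
 \bigl\|T_j(V^nx)-m_j(u)|n|\,V^nx\bigr\|_2\le3\|\nabla x\|_2.
\end{equation}
To see the inequality, note that $|\widehat{V^nx}(\xi+nu)|=|\widehat x(\xi)|$ by \eqref{eq:weyl}, and that $m_j(nu)=m_j(u)|n|$. Since $|\nabla m_j|\le3$ away from the origin, $|m_j(\xi+nu)-m_j(nu)|\le3|\xi|$.

\subsection{A wandering element}

\begin{lemma}\label{lem:wandering}
If $\theta u\ne0$, there is $z\in W^{1,\infty}\cap W^{1,2}$ with $\|z\|_\infty=1$ and $z^*V^nz=0$ for all $n\in\Z\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose $w\in\R^d$ with $w^{\mathsf T}\theta u=1$. By \eqref{eq:weyl} and Stone's theorem, $\lambda(tw)=e^{\ii tQ}$ for a self-adjoint operator $Q$, and $\lambda(tw)V^n=e^{\ii tn}V^n\lambda(tw)$. Take a real $\varphi\in C_c^\infty(\R)$ that is supported in an interval of length less than $1$ and is nonzero at some point of the spectrum of $Q$. Write $\varphi(s)=\int\psi(t)e^{\ii ts}\dd t$ with $\psi\in\mathcal S(\R)$. Then $\varphi(Q)=\int\psi(t)\lambda(tw)\dd t$, and so
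\[
 \partial_k\varphi(Q)=w_k\varphi'(Q),\qquad \varphi(Q)V^n=V^n\varphi(Q+n).
\]
Hence $0\ne\varphi(Q)\in W^{1,\infty}$, and $\varphi(Q)V^n\varphi(Q)=V^n\varphi(Q+n)\varphi(Q)=0$ for $n\ne0$. As the Schwartz class is dense in $L_2$, it contains some $y$ with $\varphi(Q)y\ne0$. Let $z=\varphi(Q)y/\|\varphi(Q)y\|_\infty$.
\end{proof}

\subsection{Construction of the counterexample}
We allow any admissible sequence, with a view to the tori.

\begin{proposition}\label{prop:series}
Let $(n_r)_{r\in I}$ be admissible, and let $z\in W^{1,\infty}\cap W^{1,2}$ with $\|z\|_\infty=1$. Put $z_r=V^{n_r}z$ and assume that $z_r^*z_s=0$ for $r\ne s$. Then
\[
 b=\sum_{r,s\in I}a_{rs}\,z_rz_s^*
\]
is a self-adjoint element of $W^{1,\infty}$, and
\begin{equation}\label{eq:upper}
 \|b\|_\infty\le A,\qquad \|\partial_kb\|_\infty\le\pi|u_k|+2A\|\partial_kz\|_\infty.
\end{equation}
Moreover, for $1\le j\le d$ and $2N\in I$,
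\begin{equation}\label{eq:lower}
 \|[T_j,b]\|\ge\frac{m_j(u)}6\,\frac{\|z\|_4^4}{\|z\|_2^2}\,\log(N+1)
 -6A\,\frac{\|\nabla z\|_2}{\|z\|_2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:matrix}(a), the series converges absolutely, $b=b^*$ and $\|b\|_\infty\le A$. For $M\in I$, let $b_M$ be the sum over $r,s\le M$ and let $Z$ be the row $(z_1,\dots,z_M)$. Since $Z^*Z$ is diagonal with entries $z^*z$, we have $\|Z\|=1$. The Leibniz rule and \eqref{eq:shift} give
\[
 \partial_kb_M=\ii u_k\,ZH_MZ^*+\sum_{r,s\le M}a_{rs}V^{n_r}\partial_k(zz^*)V^{-n_s}.
\]
By Lemma~\ref{lem:matrix}(b), the norm of this element is at most $\pi|u_k|+2A\|\partial_kz\|_\infty$. If $I$ is infinite, then $\partial_kb_M\to\partial_kb$ as distributions, and the bound passes to the limit because closed balls of $L_\infty$ are weak-$*$ compact. This proves \eqref{eq:upper}.

For \eqref{eq:lower}, take $f=\sum_{s\in O_N}z_s$ and $g=\sum_{r\in E_N}z_r$. The $z_r$ are orthogonal in $L_2$, so $\|f\|_2\|g\|_2=N\|z\|_2^2$. Also $bz_s=\sum_ra_{rs}z_r\,z^*z$, whence
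\[
 \langle bz_s,z_r\rangle=a_{rs}\|z\|_4^4,\qquad \|bf\|_2,\ \|bg\|_2\le A\|z\|_2.
\]
By \eqref{eq:shift},
\[
 T_jf=m_j(u)\sum_{s\in O_N}|n_s|z_s+f_0,\qquad
 T_jg=m_j(u)\sum_{r\in E_N}|n_r|z_r+g_0,
\]
where $\|f_0\|_2,\|g_0\|_2\le3N\|\nabla z\|_2$. Substituting into \eqref{eq:form}, we obtain
\begin{equation}\label{eq:test}
 \langle[T_j,b]f,g\rangle
 =m_j(u)\|z\|_4^4\sum_{r\in E_N}\sum_{s\in O_N}(|n_r|-|n_s|)a_{rs}
 +\langle bf,g_0\rangle-\langle f_0,bg\rangle.
\end{equation}
The last two terms together have modulus at most $6AN\|z\|_2\|\nabla z\|_2$. Apply Lemma~\ref{lem:matrix}(c) and divide by $N\|z\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
For $\theta=0$ the algebra is $L_\infty(\R^d)$, and the assertion is Calder\'on's theorem \eqref{eq:calderon}. Let $\theta\ne0$. Choose $u$ outside $\ker\theta$ and outside the $d$ coordinate hyperplanes, so that $m_j(u)>0$ for all $j$. Apply Proposition~\ref{prop:series} to $n_r=(-2)^r$, $r\ge1$, and to the element $z$ of Lemma~\ref{lem:wandering}. The resulting symbol is \eqref{eq:formula}. It is self-adjoint and lies in $W^{1,\infty}$. Letting $N\to\infty$ in \eqref{eq:lower} gives $\|[T_j,b]\|=\infty$ for every $j$.
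\end{proof}

\section{Proof of Theorem~\ref{thm:irrational}}\label{sec:torus}

The monomials $U^n$ form an orthonormal basis of $L_2(\T^d_\theta)$; see \cite{CXY,XXY}. Fix $u\in\Z^d$ and put $V=U^u$. Then $V^n$ is a unimodular multiple of $U^{nu}$, so \eqref{eq:form} and \eqref{eq:shift} remain true, with Fourier coefficients in place of $\widehat x(\xi)$. Hence Proposition~\ref{prop:series} holds on $\T^d_\theta$ with the same proof. We apply it to finite sequences.

\begin{lemma}\label{lem:torus}
There is an absolute constant $c>0$ with the following property. Suppose that some coordinate $\vartheta=(\theta u)_p$ has order at least $2N$, possibly infinite, in the group $\R/\Z$. Then there is a smooth self-adjoint $b\in\T^d_\theta$ such that
\[
 \|b\|_\infty\le1,\qquad
 \sum_k\|\partial_kb\|_\infty\le4\sum_k|u_k|,\qquad
 \|[T_j,b]\|\ge c\,m_j(u)\log(N+1)\quad(1\le j\le d).
\]
\end{lemma}

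\begin{proof}
The points $\vartheta,2\vartheta,\dots,2N\vartheta$ of $\R/\Z$ are distinct. Let $2\delta$ be the least distance between two of them. Fix once and for all $\varphi_0\in C_c^\infty(0,1)$ with $\varphi_0\ge0$ and $\max\varphi_0=1$. Let $\varphi$ be the $1$-periodic function equal to $\varphi_0(t/\delta)$ on $[0,1)$, and put $z=\sum_{k\in\Z}\widehat\varphi(k)U_p^k$. Since $U_p$ is a Haar unitary,
\[
 \|z\|_\infty=1,\qquad
 \frac{\|z\|_4^4}{\|z\|_2^2}=\frac{\int\varphi_0^4}{\int\varphi_0^2}=:12c.
\]
The relation $U_pV=e^{2\pi\ii\vartheta}VU_p$ shows that $V^{-n}zV^n$ is the function of $U_p$ given by $\varphi(\cdot+n\vartheta)$. Hence $z^*V^nz=0$ whenever $\operatorname{dist}(n\vartheta,\Z)>\delta$.

By the pigeonhole principle, there are arbitrarily large integers $\ell$ with $\operatorname{dist}(\ell\vartheta,\Z)<\delta/2$. Choose such integers $\ell_1,\dots,\ell_{2N}$ one after another, so large that $n_r=r+(-1)^r\ell_r$ is admissible. Then $\operatorname{dist}((n_r-n_s)\vartheta,\Z)>\delta$ for $r\ne s$, and Proposition~\ref{prop:series} applies. The element $z$ does not depend on the $\ell_r$, while $A\le8/|n_1|$ is as small as we please when $\ell_1$ is large. The claim now follows from \eqref{eq:upper} and \eqref{eq:lower}.
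\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
Let $\theta_{pl}$ be irrational. As in \cite{CH}, consider $u'=(1,\dots,1)$ and $u''=u'+e_l$. Since
\begin{equation}\label{eq:two}
 (\theta u'')_p-(\theta u')_p=\theta_{pl},
\end{equation}
one of these vectors, say $u$, has $(\theta u)_p$ irrational. Let $X$ be the real Banach space of self-adjoint elements of $W^{1,\infty}(\T^d_\theta)$. Lemma~\ref{lem:torus} provides a bounded sequence $(b_N)$ in $X$ with $\|[T_j,b_N]\|\to\infty$ for every $j$.

For $1\le j\le d$ and integers $M\ge1$, the set $\{b\in X:\|[T_j,b]\|\le M\}$ is convex and symmetric, and it is closed by \eqref{eq:form}. It contains no ball about $0$, so its interior is empty. By Baire's theorem, some $b\in X$ lies in none of these sets.
\end{proof}

A different soft deduction of this theorem from logarithmic lower bounds, using lower semicontinuity in $\theta$ and the closed graph theorem, is sketched in \cite[Section 5]{CH}.

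\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

The product of the denominators of the entries of $\theta$ is at least $q$, so some $\theta_{pl}$ has order at least $q^{1/d^2}$ in $\R/\Z$. The order of a difference is at most the product of the two orders. By \eqref{eq:two}, there is therefore $u\in\{u',u''\}$ such that $(\theta u)_p$ has order $\nu\ge q^{1/(2d^2)}>1$. Apply Lemma~\ref{lem:torus} with $N=\lfloor\nu/2\rfloor\ge1$. We have
\[
 N+1\ge\sqrt\nu,\qquad m_j(u)\ge\frac1{2\sqrt d},\qquad\sum_k|u_k|\le d+1,
\]
and the first assertion follows. The symbol is not scalar because its commutators are nonzero. For the second assertion take $u=e_1$ and $p=2$. Then $\nu=q$ and $m_1(u)=\sum_k|u_k|=1$. \qed

\section{Proof of Theorem~\ref{thm:operator}}\label{sec:operator}

The symbol here is essentially that of \cite[Section 6]{CH}, and we include it to show that the same test applies. Let $T=|\frac{\mathrm d}{\mathrm dx}|$, $n_r=(-2)^r$ and
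\[
 b_N(x)=\bigl(a_{rs}e^{\ii(n_r-n_s)x}\bigr)_{r,s\le2N}.
\]
Lemma~\ref{lem:matrix} gives $\|b_N(x)\|\le A\le4$ and $\|b_N'(x)\|\le\pi$. Fix $\varphi\in\mathcal S(\R)$ with $\|\varphi\|_2=1$. The functions $z_r(x)=e^{\ii n_rx}\varphi(x)e_r$ are orthonormal in $L_2(\R;\C^{2N})$ and satisfy
\[
 b_Nz_s=\sum_{r\le2N}a_{rs}z_r,\qquad \|Tz_r-|n_r|z_r\|_2\le\|\varphi'\|_2.
\]
Testing on $\sum_{s\in O_N}z_s$ and $\sum_{r\in E_N}z_r$ as in \eqref{eq:test} yields
\[
 \|[T,b_N]\|\ge\tfrac16\log(N+1)-8\|\varphi'\|_2.
\]
On $\ell_2=\bigoplus_{N\ge1}\C^{2N}$ put $b=\bigoplus_{N\ge1}(\log(N+1))^{-1/2}b_N$. This sum and its derivative converge uniformly in norm, so $b=b^*\in W^{1,\infty}(\R;B(\ell_2))$. The norm of $[T,b]$ on the $N$th summand tends to infinity. \qed

\end{document}
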